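\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Bodies of Constant Brightness and Least Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campi, Colesanti and Gronchi conjectured that a certain body with tetrahedral symmetry has the least volume among the convex bodies in $\R^3$ of given constant brightness. We disprove this conjecture: their body is not even a local minimizer. In fact, we show that the symmetries of any local minimizer fix a common direction, so that every candidate with the rotational symmetry of a regular polyhedron or a regular prism is excluded. No smoothness is assumed. The proof rests on a second variation of volume and on a pointwise estimate for a degenerate Monge--Amp\`ere equation in the plane.
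\end{abstract}

\subjclass[2020]{52A40, 52A15, 35J96}
\keywords{constant brightness, Blaschke--Lebesgue problem, surface area measure, cosine transform, Monge--Amp\`ere equation}
\maketitle

\section{Introduction}

A convex body $K\subset\R^3$ has \emph{constant brightness} $b>0$ if
\begin{align}\label{cb}
V_2(K|u^\perp)=b
\end{align}
for every unit vector $u$, where $V_2(K|u^\perp)$ is the area of the orthogonal projection of $K$ onto the plane $u^\perp$. The first example other than a ball, a body of revolution, is due to Blaschke \cite{Bl}. Firey \cite{Fir} constructed analogues in higher dimensions, and Howard \cite{Ho} proved that only balls have both constant brightness and constant width in $\R^3$. An account of the subject is given in Gardner's book \cite[Chapter 3]{Ga}.

All bodies satisfying \eqref{cb} have surface area $4b$, so the ball has the largest volume among them. The opposite problem asks for those of least volume. In the plane brightness is the same as width, and the Blaschke--Lebesgue theorem gives the Reuleaux triangle. In space this theorem suggests two different problems. For constant width, the classical conjecture of Bonnesen and Fenchel \cite{BF} names the Meissner bodies. The problem for constant brightness was studied by Campi, Colesanti and Gronchi \cite{CCG} in 1996. Blaschke's example is known to be optimal among bodies of revolution (see \cite{Gr,GH}). For the unrestricted problem, a candidate modelled on the regular tetrahedron was put forward in \cite{CCG}; the conjecture is restated in G.~Horv\'ath's survey \cite[Conjecture 3]{GH}.

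We show here that this conjecture is false, and that no other body with tetrahedral symmetry can replace the candidate. We do not identify the true minimizers.

Some notation is needed for the precise statements. Let $\sigma$ be spherical Lebesgue measure on $S^2$, and let $S(K,\cdot)$ be the surface area measure of $K$. The set
\[
O=\{u\in S^2: u_1u_2u_3>0\}
\]
consists of four alternate octants. The \emph{Campi--Colesanti--Gronchi body} $T_b$ is the convex body with centroid at the origin such that
\begin{align}\label{ccg}
S(T_b,\omega)=\frac{2b}{\pi}\,\sigma(\omega\cap O)
\end{align}
for all Borel sets $\omega\subset S^2$. It has constant brightness $b$, and the conjecture asserts that no body of constant brightness $b$ has smaller volume.

We call a body $K$ of constant brightness a \emph{local minimizer} if $V(K)\le V(K')$ for all bodies $K'$ of the same constant brightness in some Hausdorff neighbourhood of $K$. If the centroid of $K$ is the origin, the \emph{symmetry group} of $K$ is $G(K)=\{g\in O(3):gK=K\}$.

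We prove the following.

\begin{thm}\label{main1}
Let $K\subset\R^3$ be a local minimizer with centroid at the origin. Then there is a unit vector which is fixed by every element of $G(K)$.
\end{thm}

\begin{thm}\label{main2}
Every Hausdorff neighbourhood of $T_b$ contains a convex body of constant brightness $b$ whose volume is less than $V(T_b)$. In particular, the conjecture of Campi, Colesanti and Gronchi is false.
\end{thm}

The instability of $T_b$ originates at the points where two boundary circles of $O$ cross. The idea that such crossings are unstable comes from the semilinear equation $\Delta u=-1_{\{u>0\}}$, for which it was established by Monneau and Weiss \cite{MW}; see also Andersson and Weiss \cite{AW}. Their results do not apply here, since the Laplacian is replaced by a Monge--Amp\`ere operator which degenerates on half of the sphere. We use instead the normalization of sections, as in Caffarelli \cite{Ca}, and the classical partial Legendre transform (see Schulz \cite{Schu}).

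Section 2 contains background material. In Section 3 we suppose that Theorem \ref{main1} fails, and describe the support function near two antipodal directions by two convex functions in the plane. Section 4 shows that the sublevel sets of these functions overlap substantially (Lemma \ref{overlap}). In Section 5 this overlap is shown to be incompatible with the second variation of volume (Lemma \ref{second}), and both theorems follow.

\section{Preliminaries}

Our reference for convex bodies is Schneider \cite{Sch}. We write $h_K$ for the support function of $K$, defined on $\R^3$, and $|A|$ for the area of $A\subset\R^2$. By scaling, we may and do assume from now on that $b=\pi/2$.

Mixed volumes are monotone in each argument, and $3V(K,K,L)=\int h_L\,dS(K,\cdot)$. Minkowski's first inequality states that
\begin{align}\label{mink}
3V(K)^{2/3}V(L)^{1/3}\le\int_{S^2}h_L\,dS(K,\cdot).
\end{align}

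Let $\F$ be the convex set of measurable functions $f:S^2\to[0,1]$, identified up to null sets, which satisfy
\begin{align}\label{F}
f(u)+f(-u)=1,\qquad \int_{S^2}uf(u)\,d\sigma(u)=0.
\end{align}
By Minkowski's existence and uniqueness theorem, for each $f\in\F$ there is exactly one convex body $K_f$ with interior points and centroid at the origin such that $dS(K_f,\cdot)=f\,d\sigma$. If $f$ is smooth and positive, then $K_f$ has smooth boundary with positive curvature \cite{Ni}. The next lemma is standard.

\begin{lem}\label{param}
The bodies of constant brightness $\pi/2$ are the translates of the bodies $K_f$, $f\in\F$, and the volume attains a minimum among them. If $f_j,f\in\F$ and $f_j\to f$ in $L^1(\sigma)$, then $K_{f_j}\to K_f$.
\end{lem}

\begin{proof}
We have $V_2(K|u^\perp)=\frac12\int|u\cdot u'|\,dS(K,u')$, and the cosine transform is injective on even measures \cite[Appendix C]{Ga}. Hence $K$ has constant brightness $\pi/2$ if and only if $S(K,\cdot)+S(-K,\cdot)=\sigma$. This gives the first assertion.

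The bodies $K_f$ have surface area $2\pi$, and hence bounded volume. Steiner symmetrization in the direction of a diameter gives $V(K_f)\ge\frac{\pi}{6}\operatorname{diam}K_f$, so they are uniformly bounded. A limit of such bodies has constant brightness $\pi/2$, and therefore interior points. Thus $\{K_f:f\in\F\}$ is compact and the minimum exists. The last assertion follows from this compactness, the weak continuity of surface area measures and Minkowski's uniqueness theorem.
\end{proof}

If a planar convex body $D$ has its centroid at the origin, then $-D\subset2D$. Applying John's theorem to $D\cap(-D)$, we obtain an ellipse $\E$ centred at the origin with
\begin{align}\label{john}
\E\subset D\subset3\E.
\end{align}
We call $\E$ an \emph{ellipse of} $D$.

For a convex function $\psi$ on $\R^2$, the \emph{Monge--Amp\`ere measure} is $\mu_\psi(A)=|\partial\psi(A)|$, where $\partial\psi$ is the subdifferential. If $0\le\psi\le s$ on the unit disc, then all subgradients of $\psi$ on the disc of radius $1/2$ have length at most $2s$. By a linear change of variables, if $0\le\psi\le s$ on an ellipse $\E$ centred at the origin, then
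\begin{align}\label{grad}
\mu_\psi(\tfrac12\E)\le\frac{4\pi^2s^2}{|\E|}.
\end{align}
Aleksandrov's maximum principle (see \cite[Chapter 2]{Fig}) states that, if $\psi$ vanishes on the boundary of a planar convex body $D$, then
\begin{align}\label{alex}
\psi(z)^2\le C\operatorname{diam}(D)\operatorname{dist}(z,\partial D)\,\mu_\psi(D)
\end{align}
for all $z\in D$, with an absolute constant $C$.

\section{Symmetric local minimizers}

From here until the proof of Theorem \ref{main1} is complete, we make the following assumption.
\begin{quote}
(A) The body $K=K_f$ is a local minimizer, and no nonzero vector is fixed by all elements of $G=G(K)$.
\end{quote}
We write $h=h_K$. Both $h$ and $f$ are invariant under $G$.

\begin{lem}\label{group}
There are a unit vector $e$, a rotation $\vartheta\in G$ about $\R e$ other than the identity, and an element $g\in G$ with $ge=-e$.
\end{lem}

\begin{proof}
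Let $G_+=G\cap SO(3)$. If $G_+$ is trivial, then $G$ has at most two elements, and (A) forces $G=\{I,-I\}$. But then $f$ is even, so $f=1/2$ and $K$ is a ball, which is absurd.

If all nontrivial elements of $G_+$ have the same axis $\R e$, then $G$ preserves this axis, because $G_+$ is normal in $G$. By (A), some $g\in G$ reverses $e$.

In the remaining case, the classification of the closed subgroups of $SO(3)$ shows that $G_+$ is a finite or infinite dihedral group, the rotation group of a regular polyhedron, or $SO(3)$. Each of these contains two half-turns $g,g'$ with different axes. Take $e$ orthogonal to both axes, and $\vartheta=gg'$.
\end{proof}

The first variation determines $f$ wherever the odd part of $h$ is nonzero.

\begin{lem}\label{first}
We have $f(u)=1$ for almost every $u$ with $h(u)<h(-u)$.
\end{lem}

\begin{proof}
Put $p(u)=h(u)-h(-u)$ and $f'=\frac12(1-\operatorname{sgn}p)$. The vector $\int uf'\,d\sigma$ is fixed by $G$, so it vanishes and $f'\in\F$. Let $f_t=f+t(f'-f)$. For small $t>0$, Lemma \ref{param} and (A) give $V(K_{f_t})\ge V(K)$. By \eqref{mink},
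\[
3V(K)\le\int hf_t\,d\sigma=3V(K)+\frac t2\int p\,(f'-f)\,d\sigma,
\]
where we used that $f'-f$ is odd. Since $p\,(f'-f)\le0$, it follows that $f=f'$ almost everywhere on $\{p\ne0\}$.
\end{proof}

Choose orthonormal coordinates with $e=e_3$. Note that $h(e)=h(-e)$ by Lemma \ref{group}. For $z=(x,y)\in\R^2$, define
\[
v(z)=h(z,1)-h(e),\qquad w(z)=h(-z,-1)-h(e),\qquad \rho(z)=(1+|z|^2)^{-2}.
\]
We identify $\R^2$ with the open upper hemisphere by $u=(z,1)/\sqrt{1+|z|^2}$, and write $f(z)$ for $f(u)$. Under this identification,
\begin{align}\label{chart}
(u\cdot e)\,d\sigma(u)=\rho(z)\,dz.
\end{align}
The set $\partial v(z)$ is the projection onto $\R^2$ of the support set of $K$ in direction $u$, and $w$ is related to $-K$ in the same way. Hence
\begin{align}\label{MA}
d\mu_v=f\rho\,dz,\qquad d\mu_w=(1-f)\rho\,dz.
\end{align}
The maps $\vartheta$ and $\tau=-g$ fix $e$, so they act orthogonally on $\R^2$. The functions $v,w,f$ are invariant under $\vartheta$, while
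\begin{align}\label{tau}
v\circ\tau=w,\qquad w\circ\tau=v,\qquad f\circ\tau=1-f.
\end{align}
A convex function on $\R^2$ which is invariant under a nontrivial rotation is smallest at the origin. Thus $v,w\ge0$ and $v(0)=w(0)=0$.

For $0<s\le1$, we define the \emph{sections}
\[
D_s=\{v\le s\},\qquad U_s=\{\max(v,w)\le s\}=D_s\cap\tau D_s.
\]
They are compact, because the origin is interior to $K$. They are convex neighbourhoods of the origin and are invariant under $\vartheta$, so their centroids are at the origin. Moreover, $U_s$ is invariant under $\tau$. Since $v<w$ on $D_s\setminus U_s$, Lemma \ref{first} gives
\begin{align}\label{active}
f=1\quad\text{almost everywhere on }D_s\setminus U_s.
\end{align}

In the sequel, $c$ and $C$ denote positive constants which may depend on $K$ and may change from line to line. They never depend on the parameters $s,k,\delta,t$. In particular, $c\le\rho\le1$ on $D_1$.

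\section{Sections of the support function}

\subsection{The size of the sections}
Although $\mu_v$ may vanish on open sets, the sections of $v$ at the origin behave like those of a nondegenerate equation.

\begin{lem}\label{size}
There is a $\theta\in(0,1)$ such that, for $0<s\le1$,
\[
cs\le|D_s|\le Cs,\qquad D_{s/2}\subset\theta D_s,\qquad U_{s/2}\subset\theta U_s.
\]
\end{lem}

\begin{proof}
First let $\E$ be an ellipse of $U_s$. By \eqref{MA} and \eqref{grad},
\[
c|\E|\le\mu_v(\tfrac12\E)+\mu_w(\tfrac12\E)\le Cs^2/|\E|.
\]
Hence $|U_s|\le Cs$.

Now let $\E$ be an ellipse of $D_s$. If $|\E|\le8|U_s|$, then $|D_s|\le Cs$. Otherwise $|\frac12\E\setminus U_s|\ge|\E|/8$, and \eqref{active} and \eqref{grad} give
\[
c|\E|\le\mu_v(\tfrac12\E)\le Cs^2/|\E|.
\]
So $|D_s|\le Cs$ in both cases.

Let $A$ be a linear map taking the unit disc onto $\E$, and put $\widetilde v=s^{-1}v\circ A$ and $\widetilde D=A^{-1}D_s$. Then $\widetilde D$ lies between the discs of radii $1$ and $3$ about the origin, and
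\[
\mu_{\widetilde v}(\widetilde D)=s^{-2}|\det A|\,\mu_v(D_s)\le s^{-2}|D_s|^2\le C.
\]
We apply \eqref{alex} to $\widetilde v-1$ on $\widetilde D$. At the origin it yields $1\le Cs^{-2}|D_s|^2$, which is the lower bound. It also shows that $\{\widetilde v\le1/2\}$ has distance at least $c$ from $\partial\widetilde D$. As $\widetilde D$ lies in the disc of radius $3$, we get $D_{s/2}\subset\theta D_s$ with $\theta=(1+c/3)^{-1}$. Intersecting this inclusion with its image under $\tau$ gives the inclusion for $U_s$.
\end{proof}

\subsection{The overlap of the sections}
The following identity is a weak form of the linear equation satisfied by the partial Legendre transform of $v$. The derivative $v_x$ exists almost everywhere.

\begin{lem}\label{identity}
There is an $r_0>0$ such that every smooth function $\Gamma=\Gamma(q,y)$ with compact support in $\{q^2+y^2<r_0^2\}$ satisfies
\begin{align}\label{id}
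\int_{\R^2}(\Delta\Gamma)(v_x,y)\,dz=\int_{\R^2}\Gamma_{qq}(v_x,y)\,(1-f\rho)\,dz.
\end{align}
\end{lem}

\begin{proof}
Convolving $f$ with smooth positive zonal probability kernels, we obtain smooth positive $f_j\in\F$ with $f_j\to f$ in $L^1(\sigma)$. Put $v_j(z)=h_{K_{f_j}}(z,1)-h(e)$. These functions are smooth, their Hessians are positive definite, and $\det\nabla^2v_j=f_j\rho$. By Lemma \ref{param}, $v_j\to v$ locally uniformly. Hence $\nabla v_j\to\nabla v$ almost everywhere.

The bodies $K_{f_j}$ contain a common ball of radius $a>0$ about the origin. So $v_j(z)\ge a|z|-C$, whereas $v_j(0,y)\le C$ for $|y|\le1$. By convexity there is an $x_0$, independent of $j$, such that
\begin{align}\label{coercive}
\pm\partial_xv_j(x,y)\ge a/2\qquad\text{for }\pm x\ge x_0,\ |y|\le1.
\end{align}
Let $r_0=\min(1,a/2)$.

Fix $j$ and write $\psi=v_j$. The map $(x,y)\mapsto(q,y)=(\psi_x,y)$ is a diffeomorphism onto an open set, which by \eqref{coercive} contains the support of $\Gamma$. The function $\psi^*(q,y)=qx-\psi(x,y)$ satisfies
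\[
\psi^*_{qq}=\frac1{\psi_{xx}},\qquad \psi^*_{yy}=-\frac{\det\nabla^2\psi}{\psi_{xx}},
\]
and $dq\,dy=\psi_{xx}\,dz$. Integration by parts gives
\[
\int\Gamma_{yy}(\psi_x,y)\,dz=\int\Gamma_{yy}\psi^*_{qq}\,dq\,dy
=\int\Gamma_{qq}\psi^*_{yy}\,dq\,dy=-\int\Gamma_{qq}(\psi_x,y)f_j\rho\,dz.
\]
Adding $\int\Gamma_{qq}(\psi_x,y)\,dz$ yields \eqref{id} for $v_j$ and $f_j$. By \eqref{coercive}, the integrands vanish outside a fixed rectangle, so we can let $j\to\infty$.
\end{proof}

For $k=0,1,2,\dots$, put
\[
s_k=2^{-k},\qquad \varepsilon_k=|U_{s_k}|/s_k.
\]
If the sections $D_{s_k}$ become long and thin, then $\varepsilon_k$ may tend to zero. The next lemma limits the rate at which this can happen.

\begin{lem}\label{overlap}
The series $\sum_k\varepsilon_k$ diverges.
\end{lem}

\begin{proof}
Suppose that it converges. Put
\[
\omega_k=s_k^{-1}\int_{D_{s_k}}(1-f\rho)\,dz.
\]
We have $0\le1-f\rho\le(1-f)+2|z|^2$. Hence \eqref{active} and Lemma \ref{size} give $\omega_k\le\varepsilon_k+C\theta^{2k}$, and
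\begin{align}\label{dini}
\sum_k\omega_k<\infty.
\end{align}
Let $H_k=\max\{|y|:(x,y)\in D_{s_k}\}$. By convexity and Lemma \ref{size},
\begin{align}\label{H}
\tfrac12H_k\le H_{k+1}\le\theta H_k.
\end{align}
We will show that $H_k\le C\sqrt{s_k}$.

For $r>0$, let $P(r)$ be the set of points $z=(x,y)$ at which $v$ is differentiable and $v_x(z)^2+y^2<r^2$. We claim that there is a constant $\kappa>0$ such that the numbers $r_k=\kappa H_k$ satisfy
\begin{align}\label{P}
P(r_k)\subset D_{s_k},\qquad |P(r_k/2)|\ge cs_k.
\end{align}
Let $\E_k$ be an ellipse of $D_{s_k}$. It is the image of the unit disc under a map
\[
A(X,Y)=(\alpha X+\lambda Y,\ \beta Y),\qquad \alpha,\beta>0.
\]
By \eqref{john}, $\beta\le H_k\le3\beta$. Since $\pi\alpha\beta=|\E_k|$, Lemma \ref{size} gives $cH_k\le s_k/\alpha\le CH_k$. The function $\widetilde v=s_k^{-1}v\circ A$ satisfies $v_x=(s_k/\alpha)\widetilde v_X$ at corresponding points.

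Let $|Y|\le1/2$, so that $\widetilde v(0,Y)\le1/2$. If $\widetilde v(X,Y)>1$, then on the segment from $(0,Y)$ to $(X,Y)$ the function $\widetilde v$ reaches the value $1$ within distance $3$ of $(0,Y)$. By convexity, $|\widetilde v_X(X,Y)|\ge1/6$. So at every point of differentiability outside $D_{s_k}$ we have $|y|>\beta/2$ or $|v_x|\ge s_k/(6\alpha)$. This proves the inclusion in \eqref{P} for a suitable $\kappa$.

On $\frac12\E_k$ we have $|v_x|\le2s_k/\alpha$ and $|y|\le H_k$. Hence $|P(C'H_k)|\ge cs_k$ for all $k$, with a constant $C'$. Fix $j$ with $C'\theta^j\le\kappa/2$. Using the last estimate with $k+j$ in place of $k$, together with \eqref{H}, we obtain the second part of \eqref{P}.

Now choose a smooth radial function $\Phi\ge0$ on $\R^2$ with integral $1$, which has compact support in the open unit disc and is positive on the closed disc of radius $1/2$. Put $\Phi_k(\zeta)=r_k^{-2}\Phi(\zeta/r_k)$ and
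\[
M_k=\int_{\R^2}\Phi_k(v_x,y)\,dz.
\]
By \eqref{P} and Lemma \ref{size},
\begin{align}\label{M}
cs_kr_k^{-2}\le M_k\le Cs_kr_k^{-2}.
\end{align}
The function $\Psi=\Phi_k-\Phi_{k+1}$ is radial, has integral zero and is supported in the open disc of radius $r_k$. By \eqref{H}, $|\Psi|\le Cr_k^{-2}$. Its Newtonian potential $\Gamma$ is smooth and radial, has compact support in the same disc, and satisfies $\Delta\Gamma=\Psi$. In the radial variable $\ell$ we have
\[
\Gamma'(\ell)=\frac1\ell\int_0^\ell\Psi(t)\,t\,dt,\qquad \Gamma''(\ell)=\Psi(\ell)-\frac{\Gamma'(\ell)}{\ell},
\]
so that $|\Gamma_{qq}|\le Cr_k^{-2}$. For large $k$ we have $r_k\le r_0$. Then Lemma \ref{identity}, \eqref{P} and \eqref{M} give
\[
|M_k-M_{k+1}|\le Cr_k^{-2}\int_{D_{s_k}}(1-f\rho)\,dz\le C\omega_kM_k.
\]
Every $M_k$ is positive, so \eqref{dini} implies $\inf_kM_k>0$. By \eqref{M}, $H_k\le C\sqrt{s_k}$.

The same argument applies with $x$ and $y$ interchanged. Thus both semi-axes of $\E_k$ are at most $C\sqrt{s_k}$. Since $|\E_k|\ge cs_k$, the ellipse $\E_k$ contains the disc of radius $c\sqrt{s_k}$ about the origin. This disc is invariant under $\tau$, so it lies in $U_{s_k}$. Hence $\varepsilon_k\ge c$ for all $k$, contrary to the convergence of the series.
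\end{proof}

\section{Instability}

For $\delta>0$, let
\[
N_\delta=\{z\in\R^2:|v(z)-w(z)|\le\delta\}.
\]
This set is invariant under $\vartheta$ and $\tau$. We estimate its area from below and from above. For the lower bound, consider the rings
\[
R_k=\tfrac12U_{s_k}\setminus\tfrac14U_{s_k},
\]
which are also invariant under $\vartheta$ and $\tau$.

\begin{lem}\label{ring}
If $0<\delta\le s_k$, then $|N_\delta\cap R_k|\ge c\,\varepsilon_k\delta$.
\end{lem}

\begin{proof}
For each $\lambda\in(\frac14,\frac12)$, the curve $\lambda\,\partial U_{s_k}$ is connected and invariant under $\tau$. By \eqref{tau}, it contains a zero of $v-w$.

Make a linear change of variables taking an ellipse of $U_{s_k}$ to the unit disc, and let $\widetilde U$ be the image of $U_{s_k}$. The disc of radius $1/2$ about any point of $\frac12\widetilde U$ lies in $\widetilde U$. Hence, in the new variables, $v-w$ is $4s_k$-Lipschitz on $\frac12\widetilde U$.

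Let $\gamma$ parametrize $\partial\widetilde U$ by arc length $\ell$. Since $\widetilde U$ contains the unit disc, $\gamma$ has length at least $2\pi$, and the map $(\lambda,\ell)\mapsto\lambda\gamma(\ell)$ has Jacobian at least $\lambda$ in absolute value. For each $\lambda\in(\frac14,\frac12)$ we have $|v-w|\le\delta$ at $\lambda\gamma(\ell)$ for all $\ell$ in an interval of length $\delta/s_k$ around a zero. So the image of $N_\delta\cap R_k$ has area at least $\delta/(16s_k)$. Returning to the original variables multiplies areas by at least $|U_{s_k}|/(9\pi)$.
\end{proof}

The upper bound comes from the second variation. It is essential that its constant does not depend on $s$.

\begin{lem}\label{second}
There is a constant $C_1$ with the following property. Let $0<s\le1$, and let $\Omega_1\subset D_{s/2}$ and $\Omega_2\subset D_1\setminus D_s$ be Borel sets which are invariant under $\vartheta$ and $\tau$. Then, for all sufficiently small $\delta>0$,
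\[
\min\{|N_\delta\cap\Omega_1|,\ |N_\delta\cap\Omega_2|\}\le C_1\delta.
\]
\end{lem}

\begin{proof}
Put $B_i=N_\delta\cap\Omega_i$. By \eqref{tau},
\begin{align}\label{half}
\int_{B_i}f\rho\,dz=\int_{B_i}(1-f)\rho\,dz=\frac12\int_{B_i}\rho\,dz\ge c|B_i|.
\end{align}
Let $m=\Lambda\delta$, where the constant $\Lambda$ will be specified at the end. By \eqref{half}, it suffices to obtain a contradiction, for small $\delta$, from the assumption that $\frac12\int_{B_i}\rho\,dz\ge m$ for both $i$.

We first construct a competitor. Choose $\eta_1,\eta_2\in(0,1]$ with
\[
\eta_1\int_{B_1}f\rho\,dz=\eta_2\int_{B_2}(1-f)\rho\,dz=m.
\]
Define
\[
\chi=-\eta_1f\,1_{B_1}+\eta_2(1-f)\,1_{B_2}
\]
on the upper hemisphere, and extend $\chi$ to an odd function on $S^2$. Then $f'=f+\chi$ takes values in $[0,1]$ and satisfies $f'(u)+f'(-u)=1$. By \eqref{chart},
\[
\int_{S^2}u\,\chi(u)\,d\sigma(u)=2\int_{\R^2}(z,1)\,\chi\rho\,dz=0.
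\]
Indeed, the first two components vanish because $\chi$ is invariant under $\vartheta$, and the third by the choice of $\eta_1,\eta_2$. So $f'\in\F$. Moreover, $\int|\chi|\,d\sigma\le Cm$. By Lemma \ref{param} and (A), for small $\delta$ the body $K'=K_{f'}$ satisfies
\begin{align}\label{comp}
V(K')\ge V(K).
\end{align}

Next we choose a test body for Minkowski's inequality. Let $Q$ be the convex hull of $K$ and the point $(h(e)+s)e$, and put $\varphi=h_Q-h$. Since $h>0$ on $S^2$, the function $\varphi$ vanishes on the lower hemisphere. On the upper hemisphere it equals $(u\cdot e)(s-v(z))_+$. By \eqref{chart} and Lemma \ref{size},
\begin{align}\label{J}
J:=\int_{S^2}\varphi f\,d\sigma=\int_{\R^2}(s-v)_+f\rho\,dz\le s|D_s|\le Cs^2.
\end{align}
Since $|v-w|\le\delta$ on $B_1\cup B_2$, while $(s-v)_+$ is at least $s/2$ on $B_1$ and vanishes on $B_2$, we also have
\begin{align}
\int_{S^2}h\chi\,d\sigma&=\int_{\R^2}(v-w)\chi\rho\,dz\le2\delta m,\label{cost}\\
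\int_{S^2}\varphi\chi\,d\sigma&=\int_{\R^2}(s-v)_+\chi\rho\,dz\le-\frac{sm}2.\label{gain}
\end{align}

For $0<t\le1$ let $L=(1-t)K+tQ$, so that $h_L=h+t\varphi$. As $K\subset Q$, each mixed volume of $K$ and $Q$ in which $Q$ occurs is at least $V(K,K,Q)=V(K)+J/3$. Therefore
\[
V(L)\ge V(K)+\bigl(1-(1-t)^3\bigr)\frac J3\ge V(K)+t(1-t)J.
\]
Using $(1+a)^{1/3}\ge1+a/3-a^2/9$ for $a\ge0$, together with \eqref{comp} and \eqref{J}, we get
\[
3V(K')^{2/3}V(L)^{1/3}\ge3V(K)+tJ-t^2J-\frac{t^2J^2}{3V(K)}\ge3V(K)+tJ-C_2t^2s^2,
\]
where $C_2$ depends only on $K$. On the other hand, \eqref{mink}, \eqref{cost} and \eqref{gain} give
\[
3V(K')^{2/3}V(L)^{1/3}\le\int_{S^2}(h+t\varphi)(f+\chi)\,d\sigma\le3V(K)+tJ+2\delta m-\frac{tsm}2.
\]
Consequently,
\[
\frac{tsm}2\le2\delta m+C_2t^2s^2.
\]
For $\delta\le s/8$ we may take $t=8\delta/s$, and this yields $m\le32C_2\delta$. With $\Lambda=33C_2$, we have the required contradiction.
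\end{proof}

We are now ready to prove the main results.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that the theorem fails, so that (A) holds. Choose $j_0$ with $\theta^{j_0}\le1/2$. By Lemma \ref{size}, $\frac12U_{s_l}\subset\frac14U_{s_k}$ whenever $l\ge k+j_0$. So no point lies in more than $j_0$ of the rings $R_k$. By Lemma \ref{ring}, there is a constant $c_1>0$ such that, for every finite set $I$ of indices and all sufficiently small $\delta$,
\begin{align}\label{sum}
\Bigl|N_\delta\cap\bigcup_{k\in I}R_k\Bigr|\ge c_1\delta\sum_{k\in I}\varepsilon_k.
\end{align}

By Lemma \ref{overlap}, there is a finite set $I_2$ with $c_1\sum_{k\in I_2}\varepsilon_k>C_1$. The set $\Omega_2=\bigcup_{k\in I_2}R_k$ lies in $D_1$ and has positive distance from the origin. By Lemma \ref{size}, the sections $D_s$ shrink to the origin, so we can fix $s$ with $\Omega_2\cap D_s=\emptyset$. Using Lemma \ref{overlap} again, choose a finite set $I_1$ of indices $k$ with $s_k\le s/2$ such that $c_1\sum_{k\in I_1}\varepsilon_k>C_1$. Then $\Omega_1=\bigcup_{k\in I_1}R_k$ lies in $D_{s/2}$.

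Both sets are invariant under $\vartheta$ and $\tau$. By \eqref{sum}, $|N_\delta\cap\Omega_i|>C_1\delta$ for $i=1,2$ and all sufficiently small $\delta$. This contradicts Lemma \ref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set $O$ is invariant under the half-turns about the three coordinate axes. By \eqref{ccg} and Minkowski's uniqueness theorem, these half-turns belong to $G(T_b)$. They have no common fixed unit vector. By Theorem \ref{main1}, $T_b$ is not a local minimizer.
\end{proof}

\end{document}
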